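\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\cl}{cl}
\newcommand{\e}{\mathbf e}

\begin{document}
\begin{center}
{\Large\bf Unimodality of Ehrhart $h^*$-polynomials\\ of large matroids of every rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
De Loera, Haws, and K\"oppe conjectured that every matroid base polytope has a unimodal Ehrhart $h^*$-polynomial. Fu confirmed this in rank two and corank two by proving ultra log-concavity. We prove the conjecture for every loopless matroid of rank $r\ge2$ on $m\ge r^C$ elements, where $C$ is an absolute constant. Each rank therefore has at most finitely many loopless exceptions. We also show that, for every $\delta>0$ and $m\ge r^{C_\delta}$, the coefficients are strictly log-concave at all indices at distance at least $m^\delta$ from both ends. They are ultra log-concave of order $d$, the degree, at all indices between $m^\delta$ and $(1-\delta)d$.
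\par\smallskip\noindent\textbf{Keywords:} Matroid base polytope; $h^*$-polynomial; unimodality; ultra log-concavity; principal partition
\par\smallskip\noindent\textbf{Mathematics Subject Classification:} 05B35, 52B20, 05A20
\end{abstract}

\section{Introduction}
Let $M$ be a matroid of rank $r$ on an $m$-element set $E$, with rank function $\rho$; our terminology is that of~\cite{Oxley}. The \emph{base polytope} $P(M)\subseteq\mathbb R^E$ is the convex hull of the indicator vectors $\e_B$ of the bases. Put $n=\dim P(M)$. For a lattice polytope $P$, let $\ehr(P,k)$ count the lattice points of $kP$, and define the \emph{$h^*$-polynomial} by
\[
 \sum_{k\ge0}\ehr(P,k)t^k=\frac{h_P^*(t)}{(1-t)^{\dim P+1}}.
\]
Its coefficients are nonnegative integers~\cite{Stanley1980}. We write $h^*_M=h^*_{P(M)}=\sum_{j=0}^dh_j^*t^j$, where $d$ is the degree. Neither deleting loops nor passing to the dual changes $h_M^*$.

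De Loera, Haws, and K\"oppe~\cite[Conjecture 2(A)]{DLHK} predicted that $(h_j^*)$ is always unimodal, and Ferroni~\cite{Ferroni} that $h_M^*$ is always real-rooted. Starting from a formula of Ferroni, Jochemko, and Schr\"oter~\cite{FJS}, Fu~\cite{Fu} settled both questions in rank two and corank two. Real-rootedness fails there, but the \emph{ultra log-concavity} inequalities
\begin{equation}\label{eq:ulc}
 j(d-j)(h_j^*)^2\ge(j+1)(d-j+1)h_{j-1}^*h_{j+1}^*
\end{equation}
hold for $1\le j<d$, and unimodality follows.

In higher rank, the results that we know of concern special families. Real-rootedness holds, for example, for minimal matroids~\cite{Ferroni} and for wheels and whirls~\cite{CaoFu}. Adiprasito and Zhang proved it for uniform matroids of rank three and for large uniform matroids of any fixed rank; see~\cite[Section 1]{Fu}. Gorenstein base polytopes have unimodal $h^*$-polynomials by~\cite{APPS}. The integer decomposition property alone does not imply unimodality~\cite{FerroniIDP}.

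This paper extends the unimodality theorem from rank two to every rank, with no assumption on the structure of the matroid.

\begin{theorem}\label{thm:unimodal}
There is an absolute constant $C$ such that $h_M^*$ has unimodal coefficients for every loopless matroid $M$ of rank $r\ge2$ on $m\ge r^C$ elements.
\end{theorem}

Thus the conjecture has at most finitely many loopless exceptions in each rank. Since the threshold is polynomial, the theorem also covers families of unbounded rank, such as all but finitely many finite projective geometries. The second theorem extends \eqref{eq:ulc} to all ranks, away from the ends of the sequence.

\begin{theorem}\label{thm:lc}
For every $\delta>0$ there is a constant $C_\delta$ such that the following hold for every loopless matroid of rank $r\ge2$ on $m\ge r^{C_\delta}$ elements.
\begin{itemize}
\item[$\mathrm{(1)}$] $(h_j^*)^2>h_{j-1}^*h_{j+1}^*$ whenever $m^\delta\le j\le d-m^\delta$.
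\item[$\mathrm{(2)}$] Inequality \eqref{eq:ulc} holds strictly whenever $m^\delta\le j\le(1-\delta)d$.
\end{itemize}
\end{theorem}

By duality, both theorems hold for coloopless matroids of corank $r$. Proposition~\ref{prop:bulk} gives an asymptotic formula for the logarithm of $(h_j^*)^2/(h_{j-1}^*h_{j+1}^*)$. It depends only on the principal partition of $M$.

We do not settle the conjecture for $m<r^C$. In rank two, Fu's theorem remains the stronger statement, since it covers every $m$ and $j$. Removing the restriction $j\ge m^\delta$ in all ranks would have a further consequence. For the direct sum of $a$ copies of $M$ and two copies of $U_{1,N}$, the $j$th coefficient is asymptotic to $\ehr(P(M),j)^aN^{2j}/j!^2$ as $N\to\infty$. Eventual log-concavity for every $a$ would therefore make $\ehr(P(M),j)$ log-concave in $j$ for every matroid, which we cannot prove.

Our key step is to enlarge $P(M)$ by a negligible amount so that its $h^*$-polynomial becomes a sum of relatively few real-rooted polynomials. An entropy comparison shows that all summands of significant size have almost the same mean and variance. The decomposition is modelled on Postnikov's subdivisions of sums of simplices~\cite{Postnikov} and uses the triangulations of Backman and Liu~\cite{BackmanLiu}. The probabilistic treatment of real-rooted polynomials goes back to Harper~\cite{Harper} and Bender~\cite{Bender}; see~\cite{BHMMV} for $h^*$-vectors as distributions.

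Section~\ref{sec:profile} introduces the density profile, and Section~\ref{sec:approx} constructs the approximation. Theorem~\ref{thm:lc} is proved in Section~\ref{sec:bulk}. Section~\ref{sec:ends} treats the extreme coefficients and completes the proof of Theorem~\ref{thm:unimodal}.

\section{The density profile}\label{sec:profile}
This section defines an explicit function $\Lambda(\theta)$ that will approximate $\log h_M^*(e^{-\theta})$. All matroids are loopless, and rank one is allowed in Sections~\ref{sec:profile} and~\ref{sec:approx}. Implied constants are absolute. We write $x(A)=\sum_{e\in A}x_e$ and $\Delta_A=\conv\{\e_e:e\in A\}$. Interiors are relative interiors.

\subsection{Known results}
We use the following facts.
\begin{itemize}
\item[(F1)] If $Q\subseteq P$ are lattice polytopes, then $h_Q^*\le h_P^*$ coefficientwise~\cite{Stanley1993}.
\item[(F2)] Call $(1-t)^{\deg f+1}\sum_{k\ge0}f(k)t^k$ the numerator of a polynomial $f$. If the numerators of $f$ and $g$ are real-rooted with nonnegative coefficients, so is that of $fg$~\cite{Wagner}.
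\item[(F3)] Every matroid base polytope has a unimodular triangulation~\cite{BackmanLiu}.
\item[(F4)] Two integral polymatroid base polytopes intersect in a lattice polytope, and each lattice point of their sum is a sum of lattice points. Summing groups of coordinates maps a base polytope onto that of the induced rank function~\cite{Edmonds,FujishigeBook}.
\item[(F5)] For lattice polytopes $P,Q$ and integers $a,b\ge0$, the number of lattice points of $aP+bQ$ is a polynomial $\sum g_{j,l}\binom aj\binom bl$ with all $g_{j,l}\ge0$~\cite{Bihan,JS}.
\item[(F6)] If a cone is dissected into full-dimensional cones $K$, and $q$ is a generic interior point, then the \emph{half-open} cones $\{x:x+\varepsilon q\in K\text{ for all small }\varepsilon>0\}$ partition it~\cite{KV}.
\end{itemize}

Throughout, $t=e^{-\theta}$, and $\pm$ is the sign of $\theta$. Put $\ehr^+=\ehr$. Let $\ehr^-(P,k)$ count the interior lattice points of $kP$, with value zero for $k\le0$. Ehrhart reciprocity gives
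\begin{equation}\label{eq:recip}
 h_P^*(t)=|1-t|^{\dim P+1}\sum_{k\ge0}\ehr^\pm(P,k)e^{-|\theta|k}\qquad(\theta\ne0).
\end{equation}
Let $\comp(x,a)=\binom{x+a-1}{a-1}$ for integers $x\ge0$, $a\ge1$, and let $\comp(x,a)=0$ for $x<0$. Define
\[
 H_+(x,a)=(x+a)\log(x+a)-x\log x-a\log a,\qquad H_-(x,a)=H_+(x-a,a).
\]
The usual entropy bounds state that
\begin{equation}\label{eq:entropy}
 (x+a+1)^{-2}e^{H_+(x,a)}\le\comp(x,a)\le e^{H_+(x,a)}\qquad(x\ge0).
\end{equation}
On $[0,m^7]^2$, changing the arguments of $H_+$ by $O(Y)$, where $Y\ge1$, changes its value by $O(Y\log m)$.

\subsection{An entropy comparison}
Let $x^*$ be the point of $P(M)$ of least Euclidean norm. By~\cite{Fujishige}, it is characterized by the equalities $x^*(T)=\rho(T)$ on its sublevel sets. These sets form the \emph{principal partition}, a chain of flats $\emptyset=T_0\subset\dots\subset T_p=E$. On the \emph{layer} $L_l=T_l\setminus T_{l-1}$ we have $x_e^*=1/N_l$, where $N_1>\dots>N_p\ge1$. Repeating each $N_l$ exactly $\rho(T_l)-\rho(T_{l-1})$ times gives the \emph{density profile}
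\[
 \nu_1\ge\dots\ge\nu_r,\qquad \sum_i\nu_i=m.
\]
Set $D=m-\nu_1$. Every parallel class has at most $\nu_1$ elements. An interior lattice point of $kP(M)$ has positive coordinates, so $|T_1|\le k\rho(T_1)$. Hence
\begin{equation}\label{eq:degree}
 d\le n+1-\nu_1\le D\le m-m/r.
\end{equation}

Define
\[
 S_\pm(k)=\sum_iH_\pm(k,\nu_i),\quad
 \Gamma(\theta)=\max_k\bigl(S_\pm(k)-|\theta|k\bigr),\quad
 \Lambda(\theta)=m\log|1-t|+\Gamma(\theta).
\]
Here $k\ge0$ is real, and $k\ge\nu_1$ if $\theta<0$. The maximum is attained at $k=1/|z|$, where the increasing function $z=z(\theta)>-1/\nu_1$ is given by
\begin{equation}\label{eq:z}
 e^\theta=\prod_i(1+z\nu_i).
\end{equation}
Write $\pen(k)=\Gamma(\theta)-S_\pm(k)+|\theta|k\ge0$ for the loss at any other $k$.

Call a finite family of nonnegative pairs $(a_c,y_c)$ \emph{admissible} if $\sum a_c=m$, $\sum y_c=r$, and for each $l$ some subfamily has $\sum a_c\ge|T_l|$ and $\sum y_c\le\rho(T_l)$. Call $\zeta=\pm1/k$ \emph{feasible} if $\zeta>0$, or if $\zeta<0$ and $ky_c\ge a_c$ for all $c$.

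\begin{lemma}\label{lem:compare}
For an admissible family, $\Phi(u):=\sum_i\min(\nu_i,u)-\sum_c\min(a_c,uy_c)$ is nonnegative for $u\ge0$. If $\zeta=\pm1/k$ is feasible, then $\zeta\ge-1/\nu_1$ and
\[
 S_\pm(k)-\sum_cH_\pm(ky_c,a_c)=I(\zeta):=\int_{\Phi>0}\frac{\Phi(u)\,du}{u(1+\zeta u)}\ge0.
\]
Every nonzero $\zeta'\ge\zeta$ is then feasible, and $I(\zeta')\le I(\zeta)$.
\end{lemma}
\begin{proof}
Admissibility gives $\sum_c\min(a_c,uy_c)\le u\rho(T_l)+m-|T_l|$. The minimum of the right side over $l$ is $\sum_i\min(\nu_i,u)$, so $\Phi\ge0$. If $-1/k$ is feasible, then $\sum_c\min(a_c,uy_c)=m$ for $u\ge k$. This forces $k\ge\nu_1$ and $\Phi=0$ on $[k,\infty)$. The identity follows by summing
\[
 H_+(ky,a)=\int_0^\infty\frac{\min(a,uy)}{u(1+u/k)}\,du,\qquad
 H_-(ky,a)=\int_0^k\frac{\min(a,uy)-au/k}{u(1-u/k)}\,du.
\]
The integrand of $I$ decreases as $\zeta$ increases, which gives the last assertion.
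\end{proof}

\subsection{The mean and the variance}
Put $\mu=-\Lambda'$ and $V=\Lambda''$. Differentiation gives
\begin{equation}\label{eq:muV}
 \mu=\frac1z-\frac m{e^\theta-1},\quad
 V=\Gamma''-\frac{m}{2\cosh\theta-2},\quad
 \Gamma''=\frac1{zY},\quad Y:=\sum_i\frac{z\nu_i}{1+z\nu_i}.
\end{equation}
In particular, $\mu$ tends to $D$ as $\theta\to-\infty$ and to $0$ as $\theta\to\infty$.

\begin{lemma}\label{lem:profile}
\leavevmode
\begin{itemize}
\item[$\mathrm{(1)}$] $\Lambda$ extends analytically to $|\operatorname{Im}\theta|<\pi$, with $\Lambda'=O(m)$ for $|\operatorname{Im}\theta|\le3$. For real $\theta$, we have $0\le V\le m/4$ and $|V'|\le V$.
\item[$\mathrm{(2)}$] If $r\ge2$, then $D-\mu\le D^2(1+z\nu_1)/\nu_1$ and $\min(\mu,D-\mu)=O(r^5V)$.
\item[$\mathrm{(3)}$] For each $\varepsilon>0$ there is $c_\varepsilon>0$, depending only on $\varepsilon$, such that $V\le(1-c_\varepsilon)\mu(D-\mu)/D$ whenever $r\ge2$ and $\mu\le(1-\varepsilon)D$.
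\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $s\to\infty$ through integers with all $s\nu_i$ integral. Let $W_s$ be the $h^*$-polynomial of a product of unimodular simplices of dimensions $s\nu_i$. It has degree $sD$ and only negative zeros, by (F2). By \eqref{eq:recip} and \eqref{eq:entropy}, the convex $D$-Lipschitz functions $s^{-1}\log W_s(e^{-\theta})$ converge to $\Lambda$. A weak limit of the distributions of the negated zeros gives a random variable $\xi\in[0,\infty]$ with
\begin{equation}\label{eq:xi}
 \mu=D\,\mathbb E p_\theta,\qquad V=D\,\mathbb E[p_\theta(1-p_\theta)],\qquad p_\theta=\frac1{1+\xi e^\theta}.
\end{equation}
All assertions in (1) follow.

(2) By continuity, assume $\theta\ne0$. Equation \eqref{eq:z} gives $e^\theta\ge(1+z\nu_1)(1+zD)$. For both signs of $z$, this implies $\mu\ge\nu_1D/(m+z\nu_1D)$. Since $m+z\nu_1D\ge\nu_1$, the first bound follows.

Put $w_i=\log(1+z\nu_i)$, $\gamma_i=\cosh w_i-1$, and $s_i=\sinh w_i$. The $w_i$ have the same sign and sum to $\theta$. Therefore
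\begin{align*}
 zmY&=\sum_{i,j}(e^{w_i}-1)(1-e^{-w_j})=2\sum_i\gamma_i+2\sum_{i<j}(s_is_j-\gamma_i\gamma_j),\\
 2\cosh\theta-2&\ge2\sum_i\gamma_i+2\sum_{i<j}(s_is_j+\gamma_i\gamma_j).
\end{align*}
Also $zmY\le2r^2\gamma_1$. By \eqref{eq:muV},
\[
 \frac V{\Gamma''}=1-\frac{zmY}{2\cosh\theta-2}\ge\frac{2\gamma_2}{2\gamma_2+r^2}\ge\frac{\min(1,w_2^2)}{2r^2},
 \qquad \Gamma''\ge\frac{1+z\nu_1}{rz^2\nu_1}.
\]
If $z\nu_2\ge1$, these bounds give $\mu\le1/z=O(r^3V)$. Otherwise $|z|\nu_2\le1$ and $|w_2|\ge|z|\nu_2/2$, so $(1+z\nu_1)\nu_2^2/\nu_1=O(r^3V)$. As $D\le r\nu_2$, the first bound yields $D-\mu=O(r^5V)$.

(3) We first show that $V\le\mu/2$ when $\mu<D/2$. Since $\mu(0)=(m^2-\sum\nu_i^2)/(2m)\ge D/2$, we have $\theta>0$. Take independent events with probabilities $z\nu_i/(1+z\nu_i)$. Let $\alpha$ and $\beta$ be the probabilities that exactly one and at least two occur. Then $Y\ge\alpha+2\beta$. Conditioning on each event in turn gives $2\beta\le Y(\alpha+\beta)$. By \eqref{eq:muV},
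\[
 z\mu=\frac\beta{\alpha+\beta},\qquad
 zV=\frac1Y-\frac\alpha{(\alpha+\beta)^2}\le\frac{\beta^2}{Y(\alpha+\beta)^2}\le\frac{z\mu}2.
\]
This proves (3) for $\mu\le D/4$.

In general, $\mu(D-\mu)/D-V=D\operatorname{Var}p_\theta$. If (3) failed, then along some sequence of profiles and parameters, $p_\theta$ would converge in probability to a constant in $[1/4,1-\varepsilon]$. A fixed shift of $\theta$ changes this constant to $1/5$. Then $\mu/D\to1/5$ and $V/\mu\to4/5$ by \eqref{eq:xi}, contradicting $V\le\mu/2$.
\end{proof}

\section{Approximation by real-rooted summands}\label{sec:approx}
In this section, $R$ exceeds a sufficiently large absolute constant, and
\begin{equation}\label{eq:standing}
 (r\log m)^{10}\le R,\qquad m\ge R^6.
\end{equation}
Call $\theta$ \emph{moderate} if $m^{-2}\le|\theta|\le R^{1/2}$. For such $\theta$, we have $1/|z|\le2m^3$ and $\Gamma(\theta)\ge-|\theta|m$. Since $0\le m-n-1<r$, we also have
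\begin{equation}\label{eq:tail}
 |1-t|^{n+1-m}=e^{O(R^{3/5})},\qquad \sum_{k>m^5}(rk+1)^me^{-|\theta|k}\le e^{-m^2}.
\end{equation}
The second estimate allows us to discard dilations $k>m^5$ below.

\subsection{Enlarging the base polytope}
Fix a threshold $N$ with $R^2\le N\le\nu_1$. Let $T$ be the union of the layers with $N_l\ge N$, so $|E\setminus T|\le rN$. Put $\eta=1/(3r^2)$. A basis $B$ is \emph{tight} on a flat $F$ if $|B\cap F|=\rho(F)$.

\begin{lemma}\label{lem:basis}
Some basis $B$ of $M|T$ is tight on every flat $F\subseteq T$ with $x^*(F)\ge\rho(F)-\eta$.
\end{lemma}
\begin{proof}
The restriction of $x^*$ to $T$ is an average of bases of $M|T$. Hence any $r^2+1$ or fewer such flats have a common tight basis. Choose such flats $F_1,F_2,\dots$ for as long as possible, requiring that some basis tight on $F_1,\dots,F_{i-1}$ is not tight on $F_i$. It suffices to show that at most $r^2$ are chosen.

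Otherwise take $B$ tight on the first $r^2+1$. Sublattices of $2^B$ containing $\emptyset$ and $B$ correspond to preorders on $B$, so a strict chain of them has fewer than $r^2$ steps. Thus some $B\cap F_i$ lies in the sublattice generated by its predecessors. Taking closures, $F_i$ is obtained from $\emptyset,T,F_1,\dots,F_{i-1}$ by meets and joins. The flats on which a given basis is tight are closed under both operations. This contradicts the choice of $F_i$.
\end{proof}

Fix this basis $B$ and put $G=B\cup(E\setminus T)$. For $e\in T$, let $C(e)$ be the smallest subset of $B$ spanning $e$. For $e\notin T$, let $C(e)=\{e\}$. Write $C(A)=\bigcup_{e\in A}C(e)$ and $A_b=\{e:b\in C(e)\}$.

Replace each element $b$ of $M|G$ by parallel copies $(b,e)$, $e\in A_b$, and let $\widetilde P$ be the resulting base polytope. Let $P'$ be its image under the map $\pi$ given by $x_e=\sum_bu_{b,e}$. By (F4),
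\[
 P'=\{x\ge0:x(E)=r,\ x(A)\le\rho(C(A))\text{ for all }A\subseteq E\}\supseteq P(M).
\]
Since $C(e)$ lies in the connected component of $e$, we have $\dim P'=n$. Call a flat $F$ of $M$ \emph{good} if $B$ is tight on $F\cap T$. Then $C(F)\subseteq F$, so $x(F)\le\rho(F)$ on $P'$. Every $T_l$ is good, as is every flat containing $T$.

\begin{lemma}\label{lem:error}
If $\theta$ is moderate and $z(\theta)\le1/(2N)$, then
\[
 h_{P'}^*(t)\le e^{\Lambda(\theta)+R},\qquad h_{P'}^*(t)-h_M^*(t)\le e^{\Lambda(\theta)-N/R}.
\]
\end{lemma}
\begin{proof}
Partition $E$ into at most $r+1$ cells refining the layers. Each point $x$ counted by $\ehr^\pm(P',k)$, $k\ge1$, gives an admissible family $(|c|,x(c)/k)$ for which $\pm1/k$ is feasible. By \eqref{eq:entropy} and Lemma~\ref{lem:compare}, the points with given $k$ and given cell sums contribute at most
\begin{equation}\label{eq:cells}
 \exp\bigl(\Gamma(\theta)-\pen(k)-I(\pm1/k)\bigr)
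\end{equation}
to the sum in \eqref{eq:recip}. For $k\le m^5$ there are $m^{O(r)}$ choices of these data. With \eqref{eq:tail}, this proves the first bound.

Now let $x=ky$ be counted by $\ehr^\pm(P',k)$ but not by $\ehr^\pm(P(M),k)$. Then $y(F)\ge\rho(F)$ for some flat $F$ that is not good, since otherwise the two polytopes coincide near $y$. Submodularity and Lemma~\ref{lem:basis} give
\[
 y(T\setminus F)\le\rho(F\cup T)-\rho(F)\le\rho(T)-\rho(F\cap T)<x^*(T\setminus F)-\eta.
\]
Hence, for some layer $L_l\subseteq T$, the set $A=L_l\setminus F$ satisfies $y(A)<|A|/N_l-\eta/r$. Use the layers as cells, with $L_l$ split into $A$ and its complement. Then
\[
 \sum_c\min(|c|,N_ly(c))\le N_l\bigl(\rho(T_{l-1})+y(A)\bigr)+m-|T_{l-1}|-|A|,
\]
so $\Phi(N_l)\ge N_l\eta/r$. As $\Phi$ is $r$-Lipschitz, it is at least $N_l\eta/(2r)$ on an interval of length $N_l\eta/(2r^2)$ ending at $N_l$. Therefore
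\[
 I(\pm1/k)\ge\frac{\min(N,k)}{72r^7}.
\]

If $k<N$, then $\theta>0$ and $1/z\ge2N$. Since $-S_+''\ge1/(6N)$ on $[N,2N]$,
\[
 \pen(k)=\int_k^{1/z}(s-k)\bigl(-S_+''(s)\bigr)\,ds\ge N/12.
\]
Thus \eqref{eq:cells} is at most $e^{\Gamma-3N/R}$ in every case. There are only $m^{O(r)}$ flats, and $N/R\ge R$. Summation proves the second bound.
\end{proof}

\begin{proposition}\label{prop:size}
Suppose $m\ge2R^6$, $1/m\le|\theta|\le R^{1/2}$, and $z(\theta)\le R^{-6}$. Then
\[
 |\log h_M^*(t)-\Lambda(\theta)|\le R^3.
\]
\end{proposition}
\begin{proof}
Take $N=R^2$. Lemma~\ref{lem:error} gives the upper bound. For the lower bound we pass to $M|T$, whose profile consists of the $\nu_i\ge N$. Denote its functions by $\Lambda_T$ and $z_T$.

Since $|T|\ge m/2$, condition \eqref{eq:standing} holds for $M|T$ and $\theta$ is moderate for it. Also $z_T(\theta)\le1/(2N)$. Indeed, for $\theta>0$ the omitted terms of $\sum\log(1+z\nu_i)$ total at most $rR^{-4}$. Replacing $z$ by $1/(2N)$ increases the first term by more than one, because $\nu_1\ge R^5$. Hence Lemma~\ref{lem:error} applies to $M|T$, whose enlarged polytope is $\sum_{b\in B}\Delta_{A_b}$.

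For $U\subseteq B\cap L_l$, let $F=\cl((B\cap T_l)\setminus U)$. The inequality $x^*(F)\le\rho(F)$ gives $|L_l\setminus F|\ge N_l|U|$, and $L_l\setminus F\subseteq\bigcup_{b\in U}A_b$. By Hall's theorem, there are disjoint sets $E_b\subseteq A_b\cap L_l$ of size $\lfloor N_l\rfloor$ for $b\in B\cap L_l$. The enlarged polytope thus contains the product of the $\Delta_{E_b}$, $b\in B$. The term $k=\lceil1/|z_T|\rceil$ of \eqref{eq:recip} shows that this product has $h^*(t)\ge e^{\Lambda_T-R/2}$. By (F1) and Lemma~\ref{lem:error},
\[
 h_M^*(t)\ge h_{M|T}^*(t)\ge e^{\Lambda_T-R/2}-e^{\Lambda_T-R}\ge e^{\Lambda_T-R}.
\]
Finally, $H_\pm(1/|z|,\nu_i)=O(\nu_i\log m)$ and $\log|1-t|\le|\theta|$. Since $|E\setminus T|\le rR^2$, we get $\Lambda\le\Lambda_T+O(rR^{5/2})$, which completes the proof.
\end{proof}

\subsection{A nonnegative decomposition}
We now cut the cone over $P'$ into products of cones over products of simplices.

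\begin{proposition}\label{prop:pieces}
Let $N=R^5$. Then $h_{P'}^*$ is a sum of at most $\exp(R^6)$ real-rooted polynomials $g$ with nonnegative coefficients. For each $g$ there are a set $\sigma$ of bases of $M$ and integers $a_{v,b}\ge0$, indexed by $v\in\sigma$ and $b\in v$, with the following properties.
\begin{itemize}
\item[$\mathrm{(1)}$] The $a_{v,b}$ sum to $m$, and for each $l$ those with $b\in T_l$ sum to at least $|T_l|$.
\item[$\mathrm{(2)}$] For every moderate $\theta$, the number $\log g(t)-m\log|1-t|$ is within $R^6$ of
\begin{equation}\label{eq:max}
 \max_{(k_v)}\Bigl(\sum_{v,b}H_\pm(k_v,a_{v,b})-|\theta|\sum_vk_v\Bigr).
\end{equation}
The maximum is over real $k_v\ge0$, with $k_v\ge\max_ba_{v,b}$ if $\theta<0$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The dissection.} Choose a generic linear functional $\omega$ on $\widetilde P$. Each point of $P'$ has a unique preimage minimizing $\omega$. These preimages fill the faces of $\widetilde P$ that minimize $\omega-\psi\circ\pi$ for some $\psi\in\mathbb R^E$. The map $\pi$ is injective on each such face, and the images subdivide $P'$. The fibre over a lattice point of $kP'$ is an intersection of two integral base polytopes. By (F4), the chosen preimage is integral.

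Such a face is specified by a face of $P(M|G)$, which contains $(\sum_eu_{b,e})_b$, and by the sets $A_b'$ of elements $e\in A_b$ minimizing $\omega_{b,e}-\psi_e$. The coordinates $u_{b,e}$ with $e\notin A_b'$ vanish. Let $\lambda_b$ be the minimum just mentioned. If the image has dimension $n$, every $e$ lies in some $A_b'$, so $\psi_e=\min_{b\in C(e)}(\omega_{b,e}-\lambda_b)$. The family $(A_b')$ is therefore determined by the signs of at most $mr^2$ affine functions of $(\lambda_b)_{b\in B}$. There are $m^{O(r)}$ such families.

Subdivide further using a unimodular triangulation of $P(M|G)$, given by (F3). Over a simplex with vertex set $\sigma$, the cone is described by nonnegative variables with
\[
 \sum_{e\in A_b'}u_{b,e}=\sum_{v\in\sigma,\ v\ni b}k_v\qquad(b\in G).
\]
For each $b$ occurring in $\sigma$, apply the staircase triangulation of a product of two simplices. It expresses the two vectors in this equation uniquely as the margins of a nonnegative matrix $(f_{v,b,e})_{v,e}$ supported on a monotone staircase. Integral margins give an integral matrix.

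Choosing one maximal staircase for each $b$, we obtain a dissection of the cone over $P'$. Each piece is isomorphic, as a cone with a lattice, to
\[
 \Bigl\{f\ge0:\sum_{e\in A_{v,b}}f_{v,b,e}=k_v\text{ for }v\in\sigma,\ b\in v\Bigr\}
\]
for some nonempty sets $A_{v,b}\subseteq A_b$. Here $x_e=\sum_{v,b}f_{v,b,e}$, and the dilation is $\sum_vk_v$. We have $|\sigma|\le|G|\le2rR^5$, and there is only one staircase when $b\notin B$. The number of pieces is thus $m^{O(r|G|)}\le\exp(R^6)$.

\emph{Real-rootedness.} Make the pieces half-open by (F6). On lattice points, this imposes $f_{v,b,e}\ge1$ exactly when the linear form $f_{v,b,e}$ is negative at $q$. Let $\varepsilon_{v,b}$ count these $e$, and put $s_{v,b}=|A_{v,b}|$. The generating function of the piece is
\[
 \frac{g(t)}{(1-t)^{n+1}}=\prod_{v\in\sigma}\ \sum_{k\ge0}t^k\prod_{b\in v}\comp(k-\varepsilon_{v,b},s_{v,b}).
\]
If $k_v(q)>0$, then $\varepsilon_{v,b}<s_{v,b}$ for every $b\in v$. Each $\comp(k-\varepsilon_{v,b},s_{v,b})$ is then a polynomial in $k\ge0$ with numerator $t^{\varepsilon_{v,b}}$. If $k_v(q)<0$, then every $\varepsilon_{v,b}\ge1$, and extracting a factor $t$ gives the first case. By (F2), $g$ is real-rooted with nonnegative coefficients. Reciprocity in each factor gives
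\begin{equation}\label{eq:piece}
 g(t)=|1-t|^{n+1}\sum_{(k_v)\in\mathbb Z_{\ge0}^\sigma}e^{-|\theta|\sum k_v}\prod_{v,b}\comp(k_v-\varepsilon^\pm_{v,b},s_{v,b}),
\end{equation}
where $\varepsilon^+=\varepsilon$ and $\varepsilon^-=s-\varepsilon$.

\emph{The estimate.} The piece has dimension $n+1$. Hence every $e$ occurs in some $A_{v,b}$, and $\sum s_{v,b}=n+1+(r-1)|\sigma|$. Assign each $e$ to one set containing it, and let $a_{v,b}$ count the elements assigned to $A_{v,b}$. Since $C(T_l)\subseteq T_l$, property (1) holds.

Let $X_v$ count the variables $f_{v,b,e}$ for which $e$ occurs in more than one of the sets. Then $\sum_vX_v\le2r|\sigma|$. If $e$ occurs only once, its variable equals $x_e$ and is positive at $q$. Therefore
\[
 0\le s_{v,b}-a_{v,b}\le X_v,\qquad 0\le\varepsilon_{v,b}\le X_v.
\]
A nonzero term $(k_v)$ of \eqref{eq:piece} gives the point $(k_v+X_v)$ in the domain of \eqref{eq:max}. Conversely, a maximizer of \eqref{eq:max} has all $k_v\le2m^3$, by differentiation, and gives the nonzero term $(\lceil k_v\rceil+X_v)$. The maximum is at least $-|\theta|m$, so \eqref{eq:tail} lets us restrict \eqref{eq:piece} to $m^{O(|\sigma|)}$ terms. By \eqref{eq:entropy}, the total logarithmic error is
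\[
 O\bigl(r|\sigma|(r\log m+R^{1/2})+R^{3/5}\bigr)=O(r^2R^{11/2}),
\]
which is at most $R^6$.
\end{proof}

\section{Log-concavity and ultra log-concavity}\label{sec:bulk}
From now on, fix $0<\delta\le1/100$, let $r\ge2$, and put
\[
 R=m^{\delta/100},\qquad J=\lceil R^{22}\rceil.
\]
We assume $m\ge r^{C_\delta}$ with $C_\delta$ large. Then \eqref{eq:standing} holds, and $m$ and $R$ are as large as needed in terms of $\delta$.

The monotonicity in Lemma~\ref{lem:compare} controls a summand on one side of a given $\theta$. The next lemma converts this into control of derivatives. Put $\tau=(\log m)^{-2}$.

\begin{lemma}\label{lem:markov}
Let $u$ be analytic near the disc $|w|\le3$, with $u'=O(m)$ there. If $u=O(R^6)$ on $[\tau,1]$, then $|u'(0)|+|u''(0)|\le R^7$.
\end{lemma}
\begin{proof}
We have $u=O(m)$ on the disc. Its Taylor polynomial of degree $s=\lceil2\log m\rceil$ is therefore within $O(1)$ of $u$ on $[0,1]$. Chebyshev's extremal inequality bounds this polynomial by $e^{O(s\sqrt\tau)}O(R^6)=O(R^6)$ on $[0,1]$. By Markov's inequality for polynomials, its first two derivatives are $O(s^4R^6)$.
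\end{proof}

\begin{proposition}\label{prop:bulk}
Let $J\le j\le D-J$, and define $\theta_j$ by $\mu(\theta_j)=j$. Then $h_{j-1}^*,h_j^*,h_{j+1}^*>0$, and
\[
 \log\frac{(h_j^*)^2}{h_{j-1}^*h_{j+1}^*}=\frac{1+O(R^{-3})}{V(\theta_j)}.
\]
\end{proposition}
\begin{proof}
Take $\theta=\theta_j$, unless $|\theta_j|<1/m$, in which case take $\theta=1/m$. By Lemma~\ref{lem:profile},
\[
 |\mu(\theta)-j|\le1,\qquad V:=V(\theta)=V(\theta_j)(1+O(1/m))\ge R^{20}.
\]
If $\theta>0$, then $z\le1/\mu\le R^{-6}$. If $\theta<0$, then $1+z\nu_1\ge m^{-2}$ by Lemma~\ref{lem:profile}(2). In both cases $|\theta|\le2r\log m$.

Use Proposition~\ref{prop:pieces}, and call a summand $g$ \emph{significant} if $g(t)\ge\exp(\Lambda(\theta)-2R^6)$. Let $Z(t)$ be the sum of the significant summands. By (F1), Lemma~\ref{lem:error}, and Proposition~\ref{prop:size}, its coefficients $Z_i$ satisfy
\begin{equation}\label{eq:remainder}
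 \frac{|h_i^*-Z_i|\,t^i}{Z(t)}=O\bigl(e^{R^3-R^4}\bigr)=O(m^{-3})\qquad\text{for all }i.
\end{equation}

\emph{The moments of a significant summand.} Let $(k_v)$ maximize \eqref{eq:max}, and put $\hat k=\sum k_v>0$ and $\hat z=\pm1/\hat k$. The pairs $(a_{v,b},k_v/\hat k)$ form an admissible family, because each $v$ is independent. By Lemma~\ref{lem:compare}, the maximum is $\Gamma(\theta)-\pen(\hat k)-I(\hat z)$. The same argument at any moderate $\theta'$ gives
\begin{equation}\label{eq:upper}
 \log g(e^{-\theta'})\le\Lambda(\theta')+R^6.
\end{equation}
Significance gives $\pen(\hat k)+I(\hat z)\le3R^6$.

We claim that $\hat z\le z(\theta+\tau)$. Otherwise $\hat z=z(\hat\theta)$ for some $\hat\theta>\theta+\tau$ of the same sign as $\theta$. Since $\Gamma''\ge\Lambda''$ and $|\Lambda'''|\le\Lambda''$, we would have
\[
 \pen(\hat k)=\int_\theta^{\hat\theta}(s-\theta)\Gamma''(s)\,ds\ge\tau^2V/4>3R^6.
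\]

For moderate $\theta'\ge\theta+\tau$, rescale $(k_v)$ to have sum $1/|z(\theta')|$. By Lemma~\ref{lem:compare}, this point lies in the domain of \eqref{eq:max} at $\theta'$, and its value is at least $\Gamma(\theta')-3R^6$. Together with \eqref{eq:upper}, this shows that
\[
 u(w):=\log g(e^{-\theta-w})-\Lambda(\theta+w)=O(R^6)\qquad(\tau\le w\le1).
\]
Points with $|\theta+w|<m^{-2}$ are included because $u$ is $m$-Lipschitz on the real line. Since $g$ has only nonpositive zeros, Lemma~\ref{lem:markov} applies to $u$.

Let $X$ take the value $i$ with probability $p_i=g_it^i/g(t)$. We have proved
\[
 \mathbb EX=j+O(R^7),\qquad \operatorname{Var}X=V+O(R^7).
\]

\emph{The local estimate.} Real-rootedness makes $X$ a sum of independent Bernoulli variables. Thus $\chi(\varphi)=\mathbb Ee^{\mathrm i\varphi(X-j)}$ satisfies $|\chi(\varphi)|\le e^{-(1-\cos\varphi)\operatorname{Var}X}$, and
\[
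 \log\chi(\varphi)=-V\varphi^2/2+O(R^7|\varphi|+V|\varphi|^3)\qquad(|\varphi|\le1).
\]
As $V\ge R^{20}$, it follows that
\[
 \int_{-\pi}^\pi|\varphi|^a\bigl|\chi(\varphi)-e^{-V\varphi^2/2}\bigr|\,d\varphi=O\bigl(R^{-3}V^{-(a+1)/2}\bigr)\qquad(a=0,1,2).
\]
Fourier inversion now gives
\[
 p_j=\frac{1+O(R^{-3})}{\sqrt{2\pi V}},\quad
 2p_j-p_{j-1}-p_{j+1}=\frac{1+O(R^{-3})}{V\sqrt{2\pi V}},\quad
 p_{j+1}-p_{j-1}=O\Bigl(\frac1{R^3V}\Bigr).
\]
These three estimates survive averaging over the significant summands. By \eqref{eq:remainder}, they also hold for the sequence $h_i^*t^i/Z(t)$. They imply positivity and $p_{j-1}p_{j+1}/p_j^2=1-(1+O(R^{-3}))/V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We may assume $\delta\le1/100$ and $d\ge m^\delta$. Since $d\le D$ and $J=o(m^\delta)$, part (1) follows from Proposition~\ref{prop:bulk}.

The positivity in that proposition gives $d\ge D-J-1$. For $j$ as in (2), we therefore have $J\le j\le D-J$ and $(D-j)/(d-j)=1+o(1)$ as $m\to\infty$. By Lemma~\ref{lem:profile}(3),
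\[
 \log\frac{(h_j^*)^2}{h_{j-1}^*h_{j+1}^*}\ge\frac{1-o(1)}{1-c_\delta}\Bigl(\frac1j+\frac1{D-j}\Bigr)>\frac1j+\frac1{d-j}.
\]
The right side exceeds $\log\frac{(j+1)(d-j+1)}{j(d-j)}$.
\end{proof}

\section{Unimodality}\label{sec:ends}
It remains to treat $j<J$ and $j>D-J$. Write $\nu=\nu_1$. If $\rho(T_1)\ge2$, then $D\ge m/2$. If $\rho(T_1)=1$, then $T_1$ is a parallel class of size $\nu$. In that case we use Euler's hypergeometric transformation in the form
\begin{equation}\label{eq:euler}
 (1-t)^{\nu+i}\sum_{a\ge0}\binom{a+\nu-1}a\binom{a+i-v}it^a=\sum_j\binom{i-v}{j-v}\binom{\nu-1+v}jt^j
\end{equation}
for integers $0\le v\le i$.

\subsection{Monotonicity at the ends}
\begin{lemma}\label{lem:ends}
\leavevmode
\begin{itemize}
\item[$\mathrm{(1)}$] If $D\ge m^{1/4}$, then $h_0^*<h_1^*<\dots<h_{J+1}^*$.
\item[$\mathrm{(2)}$] If $D\ge m^{2/3}$, then $h_{j+1}^*\le h_j^*$ for all $j\ge D-J-1$.
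\end{itemize}
\end{lemma}
\begin{proof}
A set $F\subseteq E$ contains at least $|F|(|F|-\nu)/2$ independent pairs. Each extends to a basis by $r-2$ elements of one fixed basis. Hence a single $(r-2)$-element set $U$ extends at least $|F|(|F|-\nu)/r^2$ of these pairs. We count the images of the maps $x\mapsto x+\e_U+\e_e+\e_f$ over those pairs $\{e,f\}$.

(1) Take $F=E$. A lattice point of $(k+1)P(M)$ has at most $r(k+1)$ nonzero coordinates. For $k\le J$, therefore,
\[
 \frac{\ehr(P(M),k+1)}{\ehr(P(M),k)}\ge\frac{mD}{r^4(k+1)^2}\ge8m.
\]
For $j\le J+1$, the later terms of $h_j^*=\sum_i(-1)^i\binom{n+1}i\ehr(P(M),j-i)$, summed over $0\le i\le j$, total at most one seventh of the first. This proves (1).

(2) Suppose first that $\rho(T_1)\ge2$. Take $F=T_1$ and count interior points. The image of an interior point has coordinates at least two at $e$ and $f$. An interior point of $(k+1)P(M)$ has at most $\rho(T_1)(k+1-\nu)$ such coordinates in $T_1$. For $k\le\nu+J+1$, we obtain
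\[
 \ehr^-(P(M),k+1)\ge\frac{\nu^2}{r^4(J+2)^2}\ehr^-(P(M),k)\ge8m\ehr^-(P(M),k).
\]
The argument of (1), applied to $h_j^*=\sum_i(-1)^i\binom{n+1}i\ehr^-(P(M),n+1-j-i)$, proves the claim.

Now suppose that $\rho(T_1)=1$. Let $M_0$ be obtained by deleting all of $T_1$ except one element $e$. The lattice points of $kP(M)$ are counted by those of $kP(M_0)$, weighted by $\comp(x_e,\nu)$. Take a half-open unimodular triangulation of $P(M_0)$. Consider a simplex with $i+1$ vertices containing $e$. Suppose that $v$ of these vertices, and $u$ of the others, are required to have positive coefficients. Then $v\le i$ because $q_e>0$. The simplex contributes $t^u$ times \eqref{eq:euler} to $h_M^*$.

We have $u+i\le D$. By \eqref{eq:degree}, also $u+v\le\deg h_{M_0}^*\le D+1-D/r$. For $j\ge D-J-1$ and $j'=j-u$, it follows that $i-j'\le J+1$ and $j'+1-v\ge D/(2r)$. The contribution to $h_{j+1}^*$ is either zero or equals the contribution to $h_j^*$ times
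\[
 \frac{(i-j')(\nu-1+v-j')}{(j'+1-v)(j'+1)}\le\frac{4r^2(J+1)m}{D^2}<1.\qedhere
\]
\end{proof}

\subsection{A dominant parallel class}
Assume $D\le m^{2/3}$, so $T_1$ is a parallel class. Put $W=E\setminus T_1$ and $Q=P(M/T_1)$. Let $W_1,\dots,W_s$ be the components of $M/T_1$, and put $\kappa=\dim Q=D-s$. Write $h_Q^*=\sum_vc_vt^v$. By \eqref{eq:euler}, the face $\Delta_{T_1}\times Q$ of $P(M)$ has $h^*$-coefficients
\begin{equation}\label{eq:lower}
 h_j^-=\sum_vc_v\binom{\kappa-v}{j-v}\binom{\nu-1+v}j\le h_j^*.
\end{equation}
For an upper bound, put $K=2r+1$, and let $h_j^+$ be the $h^*$-coefficients of
\[
 P^+=\conv\bigl((\Delta_{T_1}\times\{0\}\times Q)\cup(\{0\}\times\Delta_{\{1,\dots,s\}}\times KQ)\bigr).
\]

\begin{lemma}\label{lem:sandwich}
We have $h_j^*\le h_j^+$ for all $j$, and $d=\kappa$.
\end{lemma}
\begin{proof}
We first find a lattice vector $y_l$ with $y_l+\Delta_{W_l}\subseteq2rQ$. It suffices to work in the component $W_l$. Fix a basis $B$ of it, and join $b,b'\in B$ if both lie in the fundamental circuit of some $e\notin B$. This graph is connected. For each edge of a spanning tree, take the bases $B-b+e$ and $B-b'+e$. Add copies of $B$ to obtain $2r$ bases, with sum $x$.

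Let $F$ be a nonempty proper flat. If $B$ is tight on $F$, some tree edge has $b\in F$ and $b'\notin F$. Then $e\notin F$, and $B-b+e$ is not tight. Thus $x(F)$ is always less than $2r$ times the rank of $F$. We may take $y_l=x-\e_b$ for any $b\in B$.

A basis of $M$ avoiding $T_1$ consists of a basis of $M/T_1$ and one further element of some $W_l$. Put $\beta_l(x)=x(W_l)-\rho_{M/T_1}(W_l)$. The map
\[
 x\longmapsto\Bigl(x|_{T_1},\ \beta(x),\ x|_W+\sum_l\beta_l(x)y_l\Bigr)
\]
has an integral left inverse and sends $P(M)$ into $P^+$. Hence (F1) gives the inequality.

Finally, $\dim P^+=\nu+s+\kappa-1$, and $kP^+$ has no interior lattice point for $k<\nu+s$. Thus $d\le\kappa$, and equality follows from \eqref{eq:lower}.
\end{proof}

When $D$ is not too small, the two bounds nearly agree at the top.

\begin{lemma}\label{lem:poisson}
If $m^{1/4}\le D\le m^{2/3}$, there are $A,\lambda>0$ such that
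\[
 h_{\kappa-y}^*=A\frac{\lambda^y}{y!}\bigl(1+O(m^{-1/25})\bigr)\qquad(0\le y\le J+1).
\]
In particular, the sequence is strictly log-concave at every $j$ with $D-J<j<d$.
\end{lemma}
\begin{proof}
By \eqref{eq:degree} for $M/T_1$, we have $\kappa-v\ge D/(2r)$ whenever $c_v\ne0$.

\emph{Comparison of the two bounds.} Reciprocity for $Q$ and $P^+$ gives
\[
 \sum_yh_{\kappa-y}^+w^y=(1-w)^{\nu+s+\kappa}\sum_vc_v\sum_{a\ge\nu,\,b\ge s}\binom{a-1}{\nu-1}\binom{b-1}{s-1}\binom{a+Kb+v-1}\kappa w^{a+b-\nu-s}.
\]
Expand the last binomial coefficient as $\sum_l\binom{a+v-1}{\kappa-l}\binom{Kb}l$. The sum over $a$ is evaluated, with $i=\kappa-l$, by
\[
 (1-w)^{\nu+i}\sum_{a\ge\nu}\binom{a-1}{\nu-1}\binom{a+v-1}iw^{a-\nu}=\sum_{y=0}^i\binom{i-v}y\binom{\nu-1+v}{i-y}w^y.
\]
For $v\le i$, this is the reciprocal form of \eqref{eq:euler}. Both sides have degree at most $i$ in $v$, so it holds for all $v$, with generalized binomial coefficients.

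The sum over $b$ gives
\[
 (1-w)^{s+l}\sum_{b\ge s}\binom{b-1}{s-1}\binom{Kb}lw^{b-s},
\]
a polynomial of degree at most $l$. It equals $1$ for $l=0$. For $l\ge1$, multiplying out bounds its coefficients in absolute value by $\binom{K(l+s)}l(2s+2l)^l/l!\le(8e^2Ks^2)^l\le R^l$.

The terms with $l=0$ sum to $h_{\kappa-y}^-$. For fixed $v$, $l\ge1$, and $0\le u\le\min(l,y)$, the term using $w^u$ from the last polynomial has relative size at most
\[
 R^l\,\frac{\bigl|\binom{\kappa-l-v}{y-u}\bigr|}{\binom{\kappa-v}y}\cdot\frac{\binom{\nu-1+v}{\kappa-y-l+u}}{\binom{\nu-1+v}{\kappa-y}}
 \le(eR)^l\Bigl(\frac{4r(J+1)}D\Bigr)^u\Bigl(\frac{2D}\nu\Bigr)^{l-u}.
\]
Here we used $\kappa-v-y\ge D/(4r)$ and $\bigl(\frac{\kappa-v+l+y}{\kappa-v-y}\bigr)^y\le e^l$. Summing over $l$ and $u$ gives
\begin{equation}\label{eq:close}
 h_{\kappa-y}^-\le h_{\kappa-y}^*\le h_{\kappa-y}^+=h_{\kappa-y}^-\bigl(1+O(m^{-1/5})\bigr).
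\end{equation}

\emph{The lower bound.} Proposition~\ref{prop:size} applies to $M/T_1$ for $1/D\le|\theta|\le1$. Let $\bar v$ be the value of $\mu(0)$ for that matroid. Then $\bar v\le D-D/r$, so $\kappa-\bar v\ge D/(2r)$. Use the proposition at $\theta=1/D$ and $\theta=\pm D^{-1/5}$, together with $V\le D/4$. The exponential Markov inequality gives
\[
 \sum_{|v-\bar v|>D^{4/5}}c_v\le h_Q^*(1)\exp(-D^{3/5}/2).
\]
By \eqref{eq:lower},
\[
 h_{\kappa-y}^-=\bigl(1+O(m^{-1/5})\bigr)\frac{(\kappa/\nu)^y}{y!}\sum_vc_v\binom{\nu-1+v}\kappa(\kappa-v)^y.
\]
The factors multiplying $c_v$ vary by a ratio of at most $\exp O(D^2/\nu+J\log r)=\exp O(D^{1/2})$. The terms with $|v-\bar v|>D^{4/5}$ are therefore negligible. For the others, $(\kappa-v)^y=(\kappa-\bar v)^y(1+O(rJD^{-1/5}))$. With \eqref{eq:close}, this proves the formula for $A=h_\kappa^-$ and $\lambda=\kappa(\kappa-\bar v)/\nu$.

The log-concavity ratio at $j=\kappa-y$ is then $(1+1/y)(1+O(m^{-1/25}))$, which exceeds one for $1\le y\le J$.
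\end{proof}

For smaller $D$, the whole sequence increases. The proof uses a decomposition by activities, as in~\cite{CameronFink}.

\begin{lemma}\label{lem:increasing}
If $D\le m^{1/4}$, then $h_0^*<h_1^*<\dots<h_d^*$.
\end{lemma}
\begin{proof}
Write $\ehr(Q,k)=\sum_j\phi_j\binom kj$. Then $\phi_j=\sum_vc_v\binom{\kappa-v}{j-v}$, so $0<\phi_j\le D\phi_{j+1}$ for $j<\kappa$. By \eqref{eq:lower},
\begin{equation}\label{eq:next}
 h_{j+1}^*\ge\phi_{j+1}\binom{\nu-1}{j+1}\ge\frac\nu{2D^2}\,\phi_j\binom{\nu-1}j\qquad(j<\kappa).
\end{equation}

Let $G(a,b)=\sum g_{j,l}\binom aj\binom bl$ count the lattice points of $aQ+b\Delta_W$. We claim that
\begin{equation}\label{eq:g}
 0\le g_{j,l}\le2D^{l+1}\phi_j\qquad(j\le\kappa).
\end{equation}
Nonnegativity is (F5), and $g_{0,l}=\binom{D-1}l$.

Order $W$. By (F4), each lattice point $x$ of $aQ+b\Delta_W$ dominates a lattice point $y$ of $aQ$. Choose the lexicographically largest. Since $\{y\in aQ:y\le x\}$ is an integral base polytope, this choice is characterized by the absence of an improving exchange. That is, $x-y$ is supported on the set of $e$ for which no $f>e$ has $y+\e_e-\e_f\in aQ$. This nonempty set depends only on the smallest face containing $y$. Summing over the open simplices $\varsigma$ of a unimodular triangulation of $Q$, we get
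\[
 G(a,b)=\sum_\varsigma\binom{a-1}{\dim\varsigma}\comp(b,s_\varsigma)\qquad(a\ge1),
\]
with $1\le s_\varsigma\le D$. The triangulation has $\phi_{j-1}+\phi_j$ simplices of dimension $j-1$. Taking forward differences at $(1,0)$ gives $g_{j-1,l}+g_{j,l}\le D^l(\phi_{j-1}+\phi_j)$, which proves \eqref{eq:g}.

The polytope $P(M)$ lies in the convex hull of $\Delta_{T_1}\times Q$ and $\{0\}\times(Q+\Delta_W)$. This hull has dimension $m-1$ and Ehrhart function $\sum_{a+b=k}\comp(a,\nu)G(a+b,b)$. Writing $G(a+b,b)=\sum f_{i,l}\binom ai\binom bl$, its $h^*$-polynomial is
\[
 \sum_{i,l}f_{i,l}\binom{\nu+i-1}it^{i+l}(1-t)^{D-1-i-l}.
\]
Each $f_{i,l}$ is a sum of $3^l$ numbers $g_{i+l',l''}$ with $0\le l',l''\le l$. For $i+l\le j<\kappa$, \eqref{eq:g} gives $f_{i,l}\le2D\cdot3^lD^{l+j-i}\phi_j$. By (F1) and $D^3=o(\nu)$,
\[
 h_j^*\le2D\phi_j\sum_{i\le j}\binom{\nu+i-1}i(4D^2)^{j-i}\le8D\phi_j\binom{\nu-1}j.
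\]
This is smaller than the bound in \eqref{eq:next}, because $\nu>16D^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unimodal}}
\begin{proof}
Take $\delta=1/100$. If $D\le m^{1/4}$, apply Lemma~\ref{lem:increasing}.

Otherwise, Lemma~\ref{lem:ends}(1) shows that the coefficients increase up to index $J+1$. By Proposition~\ref{prop:bulk}, they are positive and log-concave for $J\le j\le D-J$. If $D\ge m^{2/3}$, they are nonincreasing from index $\lfloor D-J\rfloor$ on, by Lemma~\ref{lem:ends}(2). If $D\le m^{2/3}$, they remain positive and log-concave up to the degree, by Lemma~\ref{lem:poisson}. In both cases the sequence is unimodal.
\end{proof}

\end{document}
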